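\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Sylvester--Gallai configurations with many points on an algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is conjectured that every large non-collinear subset of $\CP^2$ without an ordinary line is a Fermat configuration. Cohen proved this when all but a small fraction of the points lie on a curve of bounded degree. We prove it assuming only that $n^{1-c}$ of the $n$ points lie on a curve of degree at most $n^c$, where $c>0$ is an absolute constant. In particular, ``1\% structure'' suffices, and the conjecture reduces to finding a single line with $n^{1-c}$ points.
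\end{abstract}

\maketitle

\section{Introduction}

A line is \emph{ordinary} for a finite set $A$ if it contains exactly two points of $A$. By the Sylvester--Gallai theorem, every finite non-collinear subset of $\R^2$ has an ordinary line. A finite non-collinear subset of $\CP^2$ with no ordinary line is called a \emph{Sylvester--Gallai configuration}. The known examples come from complex reflection groups \cite{Hirzebruch}:
\begin{enumerate}
\item[(i)] for each $m\ge3$, the \emph{Fermat configuration}, made of the $3m$ points
\[
[0:1:-\zeta],\qquad [-\zeta:0:1],\qquad [1:-\zeta:0]\qquad(\zeta^m=1);
\]
\item[(ii)] the Klein and Wiman configurations, with $21$ and $45$ points.
\end{enumerate}
The following folklore conjecture is recorded in \cite{Cohen25}.

\begin{conjecture}\label{conj}
Up to projective equivalence, the Fermat configurations are the only Sylvester--Gallai configurations with sufficiently many points.
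\end{conjecture}

The strongest previous result that we know of is due to Cohen.

\begin{theorem}[Cohen \cite{Cohen25}]\label{thm:cohen}
For each $d\ge2$ there are $\varepsilon(d),n_0(d)>0$ such that a Sylvester--Gallai configuration with $n\ge n_0(d)$ points, at most $\varepsilon(d)n$ of them outside some curve of degree at most $d$, is projectively equivalent to a Fermat configuration.
\end{theorem}

We allow the curve to carry a polynomially small share of the points and to have polynomially large degree.

\begin{theorem}\label{thm:main}
There are absolute constants $c,n_0>0$ with the following property. Let $A\subset\CP^2$ be a Sylvester--Gallai configuration with $n\ge n_0$ points. If some algebraic curve of degree at most $n^c$ contains at least $n^{1-c}$ points of $A$, then $A$ is projectively equivalent to a Fermat configuration.
\end{theorem}

The curve may be reducible, and it may be a single line. Thus $\varepsilon(d)$ in Theorem~\ref{thm:cohen} can be any number less than $1$. Since a Fermat configuration lies on three lines, we also get the following.

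\begin{corollary}
A Sylvester--Gallai configuration with $n$ points, $n$ large, has fewer than $n^{1-c}$ points on each irreducible curve of degree between $2$ and $n^c$. Conjecture~\ref{conj} holds if and only if every large Sylvester--Gallai configuration has $n^{1-c}$ collinear points.
\end{corollary}

We do not prove Conjecture~\ref{conj} itself. By interpolation, it is equivalent to Theorem~\ref{thm:main} for any one exponent $c>1/3$. Our exponent is small, and we have not computed it.

Like Cohen, who follows Green and Tao \cite{GT}, we first locate a cubic curve and then a finite subgroup on it. The new difficulty is that most of $A$ is arbitrary, so the third point on a line can be anywhere. We deal with this in three steps.

First, we show that points forming many collinear triples with two given curves must concentrate on a third curve (Proposition~\ref{prop:rich}). Results of this kind are due to Elekes \cite{Elekes} for two lines, and to Elekes and Szab\'o \cite{ES} for a real conic. Our proof uses the theorem of Raz, Sharir and de Zeeuw \cite{RSZ}.

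That step is of no use if the given curve is a single line, and this is the main case. For example, take the lattice square $\{1,\dots,N\}^2$ together with the points at infinity whose slopes have height at most $N/10$. A positive proportion of this set is collinear, and a positive proportion of its pairs lie in collinear triples, yet no other low degree curve contains many of its points. The square fails to be a Sylvester--Gallai configuration because of its corners. In general, we use the complete absence of ordinary lines to show that the convex hull of the affine points, in $\C^2=\R^4$, has a large set of vertices forming a Lipschitz graph. Projections of this graph preserve proximity, which lets it play the role of a second curve (Proposition~\ref{prop:line}). The upper envelope used here comes from Cohen's work on concurrent lines \cite{Cohen22}. The step is a complex counterpart of Solymosi's theorem \cite{Solymosi} that a real set in convex position with few directions has many points on a conic.

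These two steps give many points of $A$ in a coset of a finite subgroup of a cubic. In the third step, the uniform Manin--Mumford theorem forces almost all of $A$ onto that cubic. Theorem~\ref{thm:cohen} with $d=3$ then finishes the proof.

\section{Notation}

Curves are reduced, and $\ell_{p,q}$ is the line joining $p$ and $q$. Throughout, $n$ is large and $A$ is a Sylvester--Gallai configuration with $n$ points. Every lemma and proposition involving a parameter $K$ assumes that $2\le K\le n^c$, for a sufficiently small absolute constant $c$. We write
\[
a\lesssim b\quad\text{for}\quad a\le K^{O(1)}b .
\]
We often apply a lemma with $K^{O(1)}$ in place of $K$. This happens a bounded number of times.

An irreducible curve is \emph{$K$-heavy} if it has degree at most $K$ and contains at least $n/K$ points of $A$.

We use the following consequence of the Cauchy--Schwarz inequality. In a bipartite graph with $\lesssim n$ vertices and $\gtrsim n^2$ edges, there are $\gtrsim n^2$ pairs of distinct vertices on either given side that have $\gtrsim n$ common neighbours.

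A constructible set has \emph{complexity} at most $K$ if it is a Boolean combination of at most $K$ equations of degree at most $K$. The ambient dimension is always bounded. The class of sets of complexity $\lesssim1$ is preserved by Boolean operations, projections, Zariski closure and passage to irreducible components. The closure of such a set has $\lesssim1$ components, each of degree $\lesssim1$. See \cite{Heintz}.

\section{Cubic curves and grids}

\subsection{The group law}
The next theorem is classical. A proof is given in \cite{Cohen25}.

\begin{theorem}\label{thm:group}
Write a plane cubic as $\Gamma=V_1\cup V_2\cup V_3$, listing each irreducible component as many times as its degree, and let $U_j=V_j\setminus\Sing\Gamma$. There is a group $G$, equal to $\C$, $\C^\times$ or an elliptic curve, and there are isomorphisms $\rho_j:U_j\to G$ such that distinct points $p_j\in U_j$ are collinear exactly when $\rho_1(p_1)+\rho_2(p_2)+\rho_3(p_3)=0$.
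\end{theorem}

If $V_j$ is a line or a conic, then $U_j$ is $V_j$ with one or two points removed, and $G$ is $\C$ or $\C^\times$ respectively.

\subsection{Additive combinatorics}
Adapting the terminology of \cite{Cohen25}, we call a subset $Q$ of an abelian group a \emph{$K$-grid} if $|Q|\ge n/K$ and $|Q-Q|\le Kn$. The notion makes sense in $U_j$, since an isomorphism $U_j\to G$ is unique up to translations and group automorphisms. A \emph{grid} is a $K^{O(1)}$-grid. A subset of a grid that has $\gtrsim n$ points is again a grid.

\begin{theorem}[Balog--Szemer\'edi--Gowers; see {\cite[Theorem 2.29]{TV}}]\label{thm:bsg}
Let $X,Y,Z$ be subsets of an abelian group, each of size at most $n$. If $x+y+z=0$ has at least $n^2/K$ solutions in $X\times Y\times Z$, then $X$ contains a grid.
\end{theorem}

\begin{theorem}[{\cite[Proposition A.5]{GT}}]\label{thm:coset}
Let $X,Y,Z$ be subsets of an abelian group with sizes in $[m-k,m+k]$, where $k/m$ is at most a small absolute constant. If $x+y\in Z$ for all but $km$ pairs in $X\times Y$, then $X$ differs from a coset of a subgroup in at most $7k$ elements.
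\end{theorem}

\subsection{Rich curves}
We need an incidence bound with polynomial dependence on the degree. It is proved in Appendix~\ref{app} by the method of Solymosi and de Zeeuw \cite{SZ}.

\begin{lemma}\label{lem:curves}
Let $\mathcal I\subset\C^2\times\C^s$ have complexity at most $K$, where $s=O(1)$. Let $\mathcal F$ be the family of irreducible curves in $\C^2$, other than horizontal and vertical lines, that are components of the closure of some fibre $\mathcal I_w$, $w\in\C^s$. If $P\subset\C$ and $|P|\le Kn$, then $\lesssim n$ curves of $\mathcal F$ contain $n/K$ or more points of $P\times P$.
\end{lemma}

The next lemma is a form of Elekes's theorem \cite{Elekes}. We derive it as in \cite{PRRW}.

\begin{lemma}\label{lem:affine}
Let $P\subset\C$ with $|P|\le Kn$. Let $\mathcal G$ be a set of at least $n/K$ maps $p\mapsto\lambda p+q$, $\lambda\ne0$, each sending at least $n/K$ points of $P$ into $P$. Then $\gtrsim n$ of the points $(\lambda,q)\in\C^2$ are collinear.
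\end{lemma}

\begin{proof}
We may assume $|\mathcal G|\le n$. For $\gtrsim n^2$ pairs $(g,h)$ we have $|P\cap gP\cap hP|\gtrsim n$, so that the graph of $g^{-1}h$ contains $\gtrsim n$ points of $P\times P$. By Lemma~\ref{lem:curves}, only $\lesssim n$ maps have this property. Hence $g^{-1}h=g'^{-1}h'$ has $\gtrsim n^3$ solutions in $\mathcal G$. By \cite[Theorem 2.1]{PRRW}, the number of solutions is $O(M^{1/2}|\mathcal G|^{5/2}+M|\mathcal G|^2)$, where $M$ is the largest number of collinear points $(\lambda,q)$. So $M\gtrsim n$.
\end{proof}

We also need a version of the intersection lemma for grids from \cite{Cohen25}.

\begin{lemma}\label{lem:twogrids}
Let $C$ be a line or a conic, and let $s\ne s'$ be subsets of $C$ with one or two points each. No set is a $K$-grid in both $C\setminus s$ and $C\setminus s'$.
\end{lemma}

\begin{proof}
Identify $C$ with the Riemann sphere. The translations of $C\setminus s$ and of $C\setminus s'$ form groups $T,T'$ of M\"obius maps. Their nontrivial elements have fixed sets $s$ and $s'$ respectively, so $T\cap T'$ is trivial.

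Suppose $Q$ is a $K$-grid for both, and fix $q_0\in Q$. For $a\in Q$, let $g_a\in T$ and $g_a'\in T'$ send $a$ to $q_0$. The union $P$ of all the sets $g_aQ$ and $g'_aQ$ has at most $2Kn$ points, and we may assume $\infty\notin P$. The $|Q|^2$ maps $g_b'g_a^{-1}$ are distinct, and each of their graphs contains $|Q|$ points of $P\times P$. Lemma~\ref{lem:curves} gives $n^2\lesssim n$, which is false.
\end{proof}

\section{Coarse structure lemma}

\begin{theorem}[{\cite[Theorems 1.1 and 6.1]{RSZ}}]\label{thm:rsz}
\leavevmode
\begin{enumerate}
\item[(a)] Let $F\in\C[x,y,z]$ be irreducible of degree $d$ and involve all three variables. Either $F$ has $O(d^{13/2}N^{11/6})$ zeros on every product of three sets of size $N$, or near a general point of $\{F=0\}$ the equation $F=0$ is equivalent to $\varphi_1(x)+\varphi_2(y)+\varphi_3(z)=0$ for local biholomorphisms $\varphi_i$.
\item[(b)] Let $C_1,C_2,C_3$ be irreducible plane curves whose union is neither a line nor a cubic, and let $S_i\subset C_i$ have $N$ points. Then $S_1\times S_2\times S_3$ contains $O(N^{11/6})$ collinear triples of distinct points, with a constant depending on the degrees.
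\end{enumerate}
\end{theorem}

In this section, $C_1$ and $C_2$ are irreducible curves of degree at most $K$. They may coincide, provided they are not a line. A point $z$ is \emph{admissible} if it does not lie on any $C_i$ that is a line. Every line through an admissible point meets each $C_i$ in at most $K$ points. Given $X\subset C_1$ and $Y\subset C_2$, an admissible point $z$ is \emph{$K$-rich} for $(X,Y)$ if $x,y,z$ are distinct and collinear for at least $n/K$ pairs $(x,y)\in X\times Y$.

\begin{proposition}\label{prop:rich}
Let $|X|,|Y|\le n$, and let $Z$ be a set of at least $n/K$ points that are $K$-rich for $(X,Y)$. Then there is an irreducible curve $C_3$ containing $\gtrsim n$ points of $Z$ such that $C_1\cup C_2\cup C_3$ is a cubic, with each component listed as many times as its degree.
\end{proposition}

\begin{proof}
We may assume $|Z|\le n$. Steps 1--3 find an irreducible curve $C_3$ of degree $\lesssim1$ containing $\gtrsim n$ points of $Z$. Step 4 identifies it.

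\medskip\noindent\textbf{Step 1: two lines.}
Suppose $C_1,C_2$ are lines. Choose affine coordinates $(u,v)$ with $C_1=\{u=0\}$ and $C_2$ at infinity. The line of slope $s$ through $z=(a,b)$ meets $C_1$ at $(0,b-as)$. Lemma~\ref{lem:affine}, applied to the maps $s\mapsto b-as$, gives $\gtrsim n$ collinear points of $Z$.

\medskip\noindent\textbf{Step 2: a popular correspondence.}
Otherwise we may assume by symmetry that $C_2$ is not a line. For distinct admissible points $z,z'$, let $R_{z,z'}$ be the set of $(x,y,x')\in C_1\times C_2\times C_1$ such that $(x,y,z)$ and $(x',y,z')$ are both collinear triples of distinct points. This set has complexity $\lesssim1$, and each coordinate determines the other two up to $K^2$ choices. Say that $(z,z')$ \emph{yields} an irreducible curve $\gamma\subset C_1\times C_1$ if some component $\tilde\gamma$ of $\overline{R_{z,z'}}$ projects onto $\gamma$. All three coordinates are nonconstant on $\tilde\gamma$.

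Each $z\in Z$ forms triples with $\gtrsim n$ points $y\in Y$. So for $\gtrsim n^2$ pairs of distinct points $z,z'\in Z$, the set $R_{z,z'}$ has $\gtrsim n$ points in $X\times Y\times X$. Each such pair yields a curve $\gamma$ containing $\gtrsim n$ points of $X\times X$.

Choose a general affine chart and a general linear coordinate $u$ on it. Apply Lemma~\ref{lem:curves} to the images of the curves $\gamma$ under $u\times u$, with parameter $w=(z,z')$. Each image comes from at most $K^2$ curves, so there are $\lesssim n$ curves $\gamma$ in all. Fix one that is yielded by $\gtrsim n$ pairs from $Z$.

Given $z$ and $\gamma$, there are $\lesssim1$ possibilities for $\tilde\gamma$, because it is a component of the closure of
\[
\{(x,y,x') : (x,x')\in\gamma,\ y\in C_2,\ \text{$x,y,z$ are distinct and collinear}\}.
\]
Moreover $\tilde\gamma$ determines $z'$. Indeed, $z'$ lies on almost all of the lines $\ell_{x',y}$, and there are infinitely many of these because $C_2$ is not a line. It follows that $\gtrsim n$ points of $Z$ belong to
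\[
W=\{z:\ (z,z')\text{ yields $\gamma$ for some }z'\ne z\}.
\]

\medskip\noindent\textbf{Step 3: $W$ lies on a curve of degree $\lesssim1$.}
Suppose first that $C_1=C_2$ is a conic. Then $\gamma$ is the graph of the product of the two involutions of $C_1$ with centres $z$ and $z'$. The fixed set of this product is $C_1\cap\ell_{z,z'}$. So $\gamma$ determines $\ell_{z,z'}$, and $W$ is contained in a line.

Now suppose $\deg(C_1\cup C_2)\ge3$. The pair $(z,z')$ yields $\gamma$ exactly when the constructible set
\[
S=\{u(x) : (x,y,x')\in R_{z,z'},\ (x,x')\in\gamma\}\subset\C
\]
is infinite, which is equivalent to $S+S=\C$. Hence $W$ has complexity $\lesssim1$. It therefore suffices to show that a general point $z$ is not in $W$.

Let $z$ be general, and suppose that $(z,z')$ yields $\gamma$ through $\tilde\gamma$. The map $(x,y)\mapsto\ell_{x,y}$, defined on the pairs in $C_1\times C_2$ with $x\neq y$, is a dominant map from an irreducible surface to the dual plane. By Bertini's theorem \cite[Th\'eor\`eme 6.10]{Jouanolou}, the pairs with $z\in\ell_{x,y}$ form an irreducible curve. So $\tilde\gamma$ projects onto the closure of this curve.

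Let $T$ be a line through $z$ tangent to $C_2$, say at $y_0$. Since $z$ is general, $T$ is a general tangent line. It therefore crosses $C_1$ transversally at a point $x_0\ne y_0$, and $x_0$ avoids the finitely many points over which $\gamma$ is not locally a union of holomorphic graphs. Near $(x_0,y_0)$, the pairs collinear with $z$ form an arc $(x(\tau),y(\tau))$ with
\[
\dot y(0)\ne0,\qquad \dot x(0)=0.
\]
The curve $\tilde\gamma$ has a point above $(x_0,y_0)$. Hence it contains an arc $(x(\tau),y(\tau),\phi(x(\tau)))$, with $\phi$ holomorphic and nonconstant.

Let $\Lambda(\tau)$ be the line through $z'$ and $\phi(x(\tau))$, extended holomorphically to $\tau=0$ and viewed as a linear form. It is a holomorphic function of $x(\tau)$, so $\dot\Lambda(0)=0$. In homogeneous coordinates, $\Lambda(\tau)\cdot y(\tau)=0$ for all small $\tau$. Differentiating, we find that $\Lambda(0)$ annihilates both $y(0)$ and $\dot y(0)$. Thus $\Lambda(0)=T$ and $z'\in T$.

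The dual curve of $C_2$ has degree at least $2$, so there are at least two such lines $T$. This forces $z'=z$, a contradiction.

\medskip\noindent\textbf{Step 4: the union is a cubic.}
Let $\mathcal T\subset C_1\times C_2\times C_3$ be the set of triples of distinct points that lie on a line other than $C_1,C_2,C_3$. It has complexity $\lesssim1$, any two coordinates determine the third up to $\lesssim1$ choices, and it has $\gtrsim n^2$ points in $X\times Y\times Z$. Components of $\overline{\mathcal T}$ of dimension at most one account for $\lesssim n$ of these points. So some two-dimensional component contains $\gtrsim n^2$ of them.

Applying a general linear coordinate to each factor, we map this component to an irreducible surface $\{F=0\}\subset\C^3$. Here $F$ has degree $\lesssim1$ and involves all three variables. It has too many zeros for the first alternative of Theorem~\ref{thm:rsz}(a), so the second alternative holds. Taking short arithmetic progressions in the coordinates $\varphi_i$ near a general point, we obtain for every $N$ sets $S_i\subset C_i$ of size $N$ that span at least $N^2/4$ triples of $\mathcal T$. By Theorem~\ref{thm:rsz}(b), the union of the $C_i$ is a cubic. No line is listed twice, because $\mathcal T$ is nonempty. This gives the stated multiplicities.
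\end{proof}

\begin{lemma}[Coarse structure lemma]\label{lem:coarse}
Suppose $X\subset A\cap C_1$ and $Y\subset A\cap C_2$ each have at least $n/K$ points. Then $C_1\cup C_2$ lies in a cubic $\Gamma$ whose components are all $K^{O(1)}$-heavy, and $X$ contains a grid in $C_1\setminus\Sing\Gamma$.
\end{lemma}

\begin{proof}
If $C_1\ne C_2$, discard the at most $K^2$ points of $C_1\cap C_2$. For distinct $x\in X$ and $y\in Y$, the line $\ell_{x,y}$ contains a third point of $A$, and this point is admissible. Each admissible point serves at most $Kn$ pairs. So $\gtrsim n$ points of $A$ are $K^{O(1)}$-rich for $(X,Y)$.

Proposition~\ref{prop:rich} provides $C_3$ and $\Gamma$, together with $\gtrsim n^2$ collinear triples in $X\times Y\times(A\cap C_3)$. Only $O(n)$ of them involve a singular point of $\Gamma$. Now apply Theorems~\ref{thm:group} and~\ref{thm:bsg}.
\end{proof}

\section{Intermediate structure lemma}

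The aim of this section is to show that the heavy curves, if there are any, form exactly one cubic. Most of the work concerns a heavy line.

\subsection{A Lipschitz graph in convex position}

\begin{lemma}\label{lem:lipschitz}
Let $\ell$ be a $K$-heavy line and let $B=A\setminus\ell$. There are affine coordinates $(u,v)$ on $\CP^2\setminus\ell$, a number $L\ge1$, and sets $X\subset B$ and $D\subset A\cap\ell$ with $|X|,|D|\gtrsim n$, such that:
\begin{enumerate}
\item[(i)] each point of $X$ is the unique maximizer on $B$ of some real linear functional;
\item[(ii)] $|v-v'|\le L|u-u'|$ for all $(u,v),(u',v')\in X$;
\item[(iii)] each point of $D$ is a direction $(t,1)$ with $|t|\le 1/(10L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $J=\lceil12K\rceil$, $L=4J$ and $R=10L$. Regard $E=A\cap\ell$ as a set of slopes. Linear changes of coordinates act on slopes by arbitrary M\"obius maps, so we may begin with $E\subset\C$.

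Let $r>0$ be the least radius of a closed disc containing at least half of $E$. Cover such a disc by $O(R^2)$ discs of radius $r/(2R)$, whose centres are neither in $E$ nor slopes of lines through two points of $B$. One of these discs, with centre $s_0$, contains a subset $D\subset E$ with $|D|\gtrsim n$. By minimality of $r$, at least half of $E$ is at distance more than $r/2$ from $s_0$. Change coordinates by $s\mapsto r/(2(s-s_0))$. Now (iii) holds, at least $n/(2K)$ slopes in $E$ satisfy $|s|<1$, and $u$ is injective on $B$.

For an angle $\theta$, a point $b=(u,v)\in B$ and $s\in\C$, let
\[
h_\theta(b,s)=\re\bigl(e^{i\theta}(v-su)\bigr).
\]
We consider only generic $\theta$. For these, an equality $h_\theta(b,s)=h_\theta(b',s)$ with $b\ne b'$ and $s\in E$ forces $\ell_{b,b'}$ to have slope $s$. The real affine functions $h_\theta(b,\cdot)$ have distinct gradients. Their maximum divides the $s$-plane into convex polygons, each labelled by the point of $B$ that is the unique maximizer in its interior. Let $V_\theta$ be the set of labels of polygons whose interiors meet the disc $|s|<2$. We claim that
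\begin{equation}\label{eq:vertices}
|V_\theta|\ge \frac n{6K}.
\end{equation}

Let $s\in E$ with $|s|<1$, and take a maximizer of $h_\theta(\cdot,s)$. The line through it with slope $s$ is not ordinary, so it contains a second point of $B$, which is also a maximizer. Therefore $s$ lies on a closed edge separating two polygons. Their labels $b,b'$ belong to $V_\theta$, and $\ell_{b,b'}$ has slope $s$. Different slopes thus give different pairs of adjacent polygons. The adjacency graph is planar, so $V_\theta$ spans at most $3|V_\theta|$ such pairs. This proves \eqref{eq:vertices}.

Choose $J$ generic angles such that any two satisfy $|\sin(\theta-\theta')|\ge1/J$. The sizes of the corresponding sets $V_\theta$ add up to at least $2n$, so the sizes of their pairwise intersections add up to at least $n$. Hence $X=V_\theta\cap V_{\theta'}$ has at least $n/J^2$ points for some two of the angles. It satisfies (i).

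For distinct $x=(u,v)$ and $x'=(u',v')$ in $X$, the function $h_\theta(x,\cdot)-h_\theta(x',\cdot)$ takes both signs in the disc $|s|<2$, so it vanishes somewhere in that disc. This gives $|\re(e^{i\theta}(v-v'))|\le2|u-u'|$. The same holds for $\theta'$. Adding the two bounds gives $|v-v'|\,|\sin(\theta-\theta')|\le4|u-u'|$, which implies (ii).
\end{proof}

\begin{lemma}\label{lem:nogrid}
Suppose each point of a finite set $Q\subset\C^2$ is the unique maximizer on $Q$ of some real linear functional. Then $Q$ is not a $K$-grid in $(\C^2,+)$.
\end{lemma}

\begin{proof}
Suppose it is. As in Szemer\'edi's cube lemma, put $Q_0=Q$ and choose popular differences $e_j\ne0$ so that $Q_j=Q_{j-1}\cap(Q_{j-1}-e_j)$ has $\gtrsim n$ points for $j=1,\dots,5$. For $q\in Q_5$, all the sums $q+\sum_{j\in I}e_j$ lie in $Q$. Since $\C^2=\R^4$, there is a nontrivial real relation $\sum c_je_j=0$. Let $\phi$ be a functional uniquely maximized at $q+\sum_{c_j>0}e_j$. Then $\phi(e_j)>0$ when $c_j>0$, and $\phi(e_j)<0$ when $c_j<0$. So $\sum c_j\phi(e_j)>0$, a contradiction.
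\end{proof}

\subsection{Dyadic cells}

\begin{lemma}\label{lem:dyadic}
Let $1\le\sigma\le n$, and let $P,P'\subset\C$ have at most $n$ points each. Both sets can be partitioned into cells of at most $4\sigma$ points so that the following holds. If $f$ maps a subset of $P$ into $P'$ and, for some $\lambda>0$, always satisfies
\[
\tfrac12\lambda|p-q|\le|f(p)-f(q)|\le2\lambda|p-q|,
\]
then the graph of $f$ meets $O(n/\sigma)$ of the products of a cell of $P$ with a cell of $P'$.
\end{lemma}

\begin{proof}
Translate $P$ into a half-open dyadic square. While more than $\sigma$ points remain, choose a minimal dyadic square containing more than $\sigma$ remaining points, and remove those points as a cell. By minimality the cell has at most $4\sigma$ points. Any leftover points form a last cell, to which we assign the original square. There are $O(n/\sigma)$ cells. The \emph{width} of a cell is the side length of its square. Treat $P'$ in the same way.

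A dyadic square $S$ meets at most one cell whose width is at least the side of $S$, because the first such cell takes all the remaining points of $S$. So a set of diameter $O(r)$ meets $O(1)$ cells of width at least $r$.

Consider a product of cells of widths $a,a'$ that meets the graph of $f$. If $\lambda a\le a'$, charge it to the first cell. The image of that cell has diameter $O(\lambda a)$, so the cell is charged $O(1)$ times. If $\lambda a>a'$, charge it to the second cell and argue in the same way with $f^{-1}$.
\end{proof}

\subsection{Heavy lines}

\begin{proposition}\label{prop:line}
There is an absolute constant $\kappa$ such that if some line is $K$-heavy, then the $K^\kappa$-heavy curves are not all lines through a common point.
\end{proposition}

\begin{proof}
Suppose that they are, and take $\ell,B,X,D,L$ from Lemma~\ref{lem:lipschitz}. We identify each point of $D$ with its parameter $t$. Each of the claims (a)--(c) below holds for any fixed implied exponent, once $\kappa$ is large enough in terms of that exponent. We use them a bounded number of times.

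\medskip\noindent\textbf{Step 1: structures that cannot occur.}
Lemma~\ref{lem:nogrid} gives:
\begin{enumerate}
\item[(a)] $X$ contains no grid in $(\C^2,+)$.
\end{enumerate}
It follows that:
\begin{enumerate}
\item[(b)] no irreducible curve of degree at most $3$ contains $\gtrsim n$ points of $X$.
\end{enumerate}
Indeed, such a curve is heavy, so it is a line $\ell'\ne\ell$. Apply Lemma~\ref{lem:coarse} to $X\cap\ell'$ and $D$. The resulting cubic has heavy components, so it consists of three concurrent lines. We obtain a grid in $\ell'\setminus\ell$, whose translations are those of $\C^2$ along $\ell'$. This contradicts (a).

For $y\in B$, let $X_y$ be the set of $x\in X\setminus\{y\}$ such that $\ell_{x,y}$ has a direction $t_y(x)\in D$. Every line joining a point of $X$ to a point of $D$ contains another point of $B$. Hence
\[
\sum_{y\in B}|X_y|\ge|X||D|=:\eta n^2,\qquad \eta\gtrsim1 .
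\]
So the set $Y=\{y\in B:|X_y|\ge\eta n/2\}$ has at least $\eta n/2$ points. We claim:
\begin{enumerate}
\item[(c)] no line or conic contains $\gtrsim n$ points of $Y$.
\end{enumerate}
Suppose an irreducible curve $C$ of degree at most $2$ does. By (b), $|X\cap C|\le\eta n/4$. So there are $\gtrsim n^2$ pairs $(x,y)$ with $y\in Y\cap C$ and $x\in X_y\setminus C$. Then $\gtrsim n$ points of $X$ are $K^{O(1)}$-rich for $(D,Y\cap C)$, and Proposition~\ref{prop:rich} contradicts (b).

\medskip\noindent\textbf{Step 2: projections preserve proximity.}
Fix $y=(u_0,v_0)\in Y$ and points $x=(u,v)$, $x'=(u',v')$ of $X_y$. Write $t=t_y(x)$ and $w=v-v_0\neq0$, and define $t',w'$ likewise. Then
\[
u-u'=tw-t'w'=(t-t')w+t'(v-v').
\]
Parts (ii) and (iii) of Lemma~\ref{lem:lipschitz} give
\[
|t'(v-v')|\le\tfrac1{10}|u-u'|,\qquad |w-w'|\le L|u-u'|\le\tfrac1{10}(|w|+|w'|).
\]
So $|t-t'||w|/|u-u'|$ lies in $[0.9,1.1]$ when $x\ne x'$, and $|w|$ varies over $X_y$ by a factor of at most $11/9$. Thus the map $u\mapsto t$ on $u(X_y)$ satisfies the hypothesis of Lemma~\ref{lem:dyadic}.

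Apply that lemma to $u(X)$, which we identify with $X$, and to $D$. Take $\sigma$ to be a large constant times $1/\eta$. For every $y\in Y$, the graph of $t_y$ meets at most $\eta n/8$ products of cells. So at least $\eta n/4$ points of the graph lie in products that contain three or more of its points.

Form a bipartite graph as follows. The vertices on one side are the ordered triples $\mathbf x=(x_1,x_2,x_3)$ of distinct points in a common cell of $X$. Those on the other side are the ordered triples $\mathbf t$ of distinct points in a common cell of $D$. Join $\mathbf x$ to $\mathbf t$ if the three lines through $x_i$ with direction $t_i$ share a point
\[
y(\mathbf x,\mathbf t)\in Y\setminus\{x_1,x_2,x_3\}.
\]
This point is unique, and together with $\mathbf x$ it determines $\mathbf t$. The graph has $O(\sigma^2n)\lesssim n$ vertices and at least $|Y|\eta n/4\gtrsim n^2$ edges. Hence there is a triple $\mathbf a$ such that $\gtrsim n$ triples $\mathbf x$ each have $\gtrsim n$ common neighbours with $\mathbf a$.

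\medskip\noindent\textbf{Step 3: these triples are homothetic.}
Move the origin to $a_1$. Fix one of the triples $\mathbf x$ and put $e_i=x_i-x_1$. Let $\mathbf t$ be a common neighbour and let $y=y(\mathbf a,\mathbf t)$. The three lines through $0,e_2,e_3$ with directions $y,y-a_2,y-a_3$ meet at a point $\mu y$. This means that $\mu\det(a_i,y)=\det(e_i,y-a_i)$ for $i=2,3$, so
\begin{equation}\label{eq:conic}
\det(a_3,y)\det(e_2,y-a_2)=\det(a_2,y)\det(e_3,y-a_3).
\end{equation}
This equation has degree at most $2$ in $y$ and holds at $\gtrsim n$ points of $Y$. By (c), it holds identically.

If $a_2,a_3$ are linearly independent, then $\det(a_2,y)$ divides $\det(e_2,y-a_2)$. So $e_2=\lambda a_2$, and then \eqref{eq:conic} gives $e_3=\lambda a_3$. If instead $a_3=\nu a_2$, where $\nu\ne0,1$, then \eqref{eq:conic} reduces to
\[
\nu\det(e_2,y-a_2)=\det(e_3,y-\nu a_2).
\]
The linear terms give $e_3=\nu e_2$, and the constant terms then give $\det(e_2,a_2)=0$. In both cases $\mathbf x$ is the image of $\mathbf a$ under a map $g(p)=\lambda p+x_1$ with $\lambda\ne0$.

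Since $g$ preserves directions, it sends $y(\mathbf a,\mathbf t)$ to $y(\mathbf x,\mathbf t)$ for every common neighbour $\mathbf t$. Each point $x_1$ occurs in $\lesssim1$ triples. We therefore have $\gtrsim n$ points $x\in X$, and scalars $\lambda_x\ne0$, such that
\begin{equation}\label{eq:homothety}
|B\cap(\lambda_xB+x)|\gtrsim n .
\end{equation}

\medskip\noindent\textbf{Step 4: the contradiction.}
Let $\pi:\C^2\to\C$ be a generic complex linear map. Apply Lemma~\ref{lem:affine} to the set $\pi(B)$ and the maps $p\mapsto\lambda_xp+\pi(x)$. We obtain $X'\subset X$ with $|X'|\gtrsim n$ such that the points $(\lambda_x,\pi(x))$, $x\in X'$, are collinear.

If $\lambda_x$ is constant on $X'$, then \eqref{eq:homothety} and Theorem~\ref{thm:bsg} give a grid in $X'$, contrary to (a). Otherwise choose $x,x'\in X'$ with $\lambda_x\ne\lambda_{x'}$. For every $x''\in X'$, the map $\pi$ annihilates
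\[
(\lambda_{x'}-\lambda_x)(x''-x)-(\lambda_{x''}-\lambda_x)(x'-x).
\]
The maps in \eqref{eq:homothety} were chosen before $\pi$, so by genericity this vector is zero. Then $X'$ is collinear, contrary to (b).
\end{proof}

\subsection{Intermediate structure lemma}

\begin{lemma}\label{lem:intermediate}
There is an absolute constant $c_1>0$ with the following property. If some curve is $K$-heavy, then there is a cubic $\Gamma$ whose components are $K^{O(1)}$-heavy and which contains every $n^{c_1}$-heavy curve.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:line}, the $K^{O(1)}$-heavy curves include either three non-concurrent lines or a curve that is not a line. In the first case, let $\Gamma$ be the union of the three lines. In the second, obtain $\Gamma$ from Lemma~\ref{lem:coarse}, taking $C_1=C_2$ to be that curve.

Fix $c_1$ small enough for the applications of Lemmas~\ref{lem:twogrids} and~\ref{lem:coarse} below, which use the parameter $n^{c_1}$. As $K$ is a small power of $n$, the components of $\Gamma$ are $n^{c_1}$-heavy. Suppose there is a further $n^{c_1}$-heavy curve. By Lemma~\ref{lem:coarse}, it lies in a common cubic with each component of $\Gamma$. So $\Gamma$ is reducible, and we are in one of two cases.

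\medskip\noindent\textbf{Case 1: a conic $C$ and two lines $\ell,\ell'$ are heavy.}
Lemma~\ref{lem:coarse}, applied to $A\cap C$ and $A\cap\ell$, gives a grid in $C\setminus\ell$. Applied to this grid and $A\cap\ell'$, it gives a subset that is also a grid in $C\setminus\ell'$. Since $C\cap\ell\ne C\cap\ell'$, this contradicts Lemma~\ref{lem:twogrids}.

\medskip\noindent\textbf{Case 2: four lines, not all concurrent, are heavy.}
One of them, $\ell$, meets the other three in distinct points $p_1,p_2,p_3$. Three successive applications of Lemma~\ref{lem:coarse} give a set that is a grid in $\ell\setminus s_j$ for $j=1,2,3$, where $p_j\in s_j$ and $|s_j|\le2$. The sets $s_j$ are not all equal, and this again contradicts Lemma~\ref{lem:twogrids}.
\end{proof}

\section{Detailed structure lemma}

\begin{lemma}[Detailed structure lemma]\label{lem:detailed}
There is an absolute constant $c_2>0$ such that the following holds for $\Gamma$ as in Lemma~\ref{lem:intermediate} and $B=A\setminus\Gamma$.
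\begin{enumerate}
\item[(i)] There are $O(n^{2-c_2})$ collinear triples of distinct points in $(A\cap\Gamma)^2\times B$.
\item[(ii)] In the notation of Theorem~\ref{thm:group}, $G\ne\C$, and $\rho_1$ maps $\gtrsim n$ points of $A\cap U_1$ into a coset of a finite subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C,C'$ be components of $\Gamma$. If they are the same line, they form no such triples with $B$. Otherwise, suppose that at least $n^{1-c_2}$ points of $B$ are $n^{c_2}$-rich for $(A\cap C,A\cap C')$. If $c_2$ is small enough, Proposition~\ref{prop:rich} then gives an $n^{c_1}$-heavy curve meeting $B$, which is impossible. So there are fewer rich points. Each rich point lies in at most $3n$ triples, and each other point of $B$ lies in fewer than $n^{1-c_2}$. This proves (i).

Let $A_j=\rho_j(A\cap U_j)$, so that $|A_j|\gtrsim n$, and let $\{i,j,k\}=\{1,2,3\}$. The line through distinct points of $A\cap U_i$ and $A\cap U_j$ is not a component of $\Gamma$. It contains a third point of $A$, which lies in $B$ or in $U_k$. By (i), all but $O(n^{2-c_2})$ pairs $(a,b)\in A_i\times A_j$ satisfy $-a-b\in A_k$. In particular,
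\[
|A_j|\le|A_k|+O(n^{2-c_2}/|A_i|).
\]
Put $m=|A_1|$. As $K$ is a small power of $n$, the three sets have size $(1+o(1))m$, and there are $o(m^2)$ exceptional pairs. By Theorem~\ref{thm:coset}, $A_1$ differs from a coset of a subgroup in $o(m)$ elements. This subgroup is finite and nontrivial, so $G\neq\C$.
\end{proof}

To exploit the subgroup we use the uniform Manin--Mumford theorem. For tori see \cite{AS}. For powers of elliptic curves it is a special case of \cite[Theorem 1.1]{GGK}; see also \cite{DP}.

\begin{theorem}\label{thm:mm}
Let $G$ be $\C^\times$ or a plane elliptic curve, and let $V\subset G^3$ be an irreducible surface of degree at most $d$. The torsion points of $V$ are covered by $O_d(1)$ cosets of connected algebraic subgroups, each contained in $V$. The implied constant does not depend on $G$ or $V$.
\end{theorem}

\begin{lemma}\label{lem:torsion}
Let $C$ be a component of a cubic $\Gamma$, and suppose that $U=C\setminus\Sing\Gamma$ is identified with a group $G\ne\C$. Let $b_1,b_2,b_3\notin\Gamma$ be non-collinear points such that no line $\ell_{b_i,b_j}$ meets $\Sing\Gamma$. Then the points $b\neq b_1,b_2,b_3$ for which each line $\ell_{b,b_i}$ contains a torsion point of $U$ all lie on a curve of degree $O(1)$.
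\end{lemma}

\begin{proof}
Identify the pencil of lines through each $b_i$ with $\CP^1$. The concurrent triples of lines form a surface $S\subset(\CP^1)^3$. It is irreducible, since in suitable coordinates its equation is $\alpha_1\alpha_2\alpha_3=\beta_1\beta_2\beta_3$. Taking the common point of the three lines defines a morphism $S\to\CP^2$.

The projections from the $b_i$ give a finite map $C^3\to(\CP^1)^3$. The preimage of $S$ has pure dimension two and bounded degree, and each of its components maps onto $S$. Now $S$ contains $\CP^1\times\{\ell_{b_2,b_1}\}\times\{\ell_{b_3,b_1}\}$. So each component contains a curve $C\times\{p_2\}\times\{p_3\}$ with $p_j\in C\cap\ell_{b_1,b_j}\subset U$. The same holds in the other two coordinates.

Let $V$ be the intersection of one such component with $U^3=G^3$. It contains a translate of each coordinate subgroup, so it is not a coset. By Theorem~\ref{thm:mm}, its torsion points are covered by $O(1)$ points and one-dimensional cosets $a+H\subset V$.

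Each such coset is a component of $V\cap(V+g)$ for some $g$ with $V+g\ne V$. Indeed, if $V+H\ne V$, we can take $g\in H$. If $V+H=V$, we can take $g=a-v$ for a suitable $v\in V$, because the stabilizer of $V$ has dimension at most one. By B\'ezout's theorem the cosets have bounded degree, and so do their images in $\CP^2$. Every point $b$ in the statement is the image of a torsion point of one of the $O(1)$ surfaces $V$, and the lemma follows.
\end{proof}

\section{Concluding the argument}

Let $A$ be as in Theorem~\ref{thm:main}, and put $K=n^{2c}$. Some component of the given curve is $K$-heavy. Take $\Gamma$ from Lemma~\ref{lem:intermediate} and let $B=A\setminus\Gamma$. By Theorem~\ref{thm:cohen}, it is enough to show that $|B|\le\varepsilon(3)n$. Suppose not.

By Lemma~\ref{lem:detailed}(ii), after a translation of $\rho_1$ there is a set $D\subset A\cap U_1$ of $\gtrsim n$ torsion points. For $b\in B$, let
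\[
N(b)=\{b'\in B\setminus\{b\} : \ell_{b,b'}\text{ meets }D\}.
\]
For each $(b,x)\in B\times D$, the line $\ell_{b,x}$ contains a third point of $A$. By Lemma~\ref{lem:detailed}(i), this point is in $B$ for all but $O(n^{2-c_2})$ pairs. A line through $b$ contains at most three points of $D$, so $\sum_b|N(b)|\gtrsim n^2$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{b\in B}|N(b)|^3\gtrsim n^4 .
\end{equation}

Call a triple in $B^3$ \emph{bad} if it fails the hypotheses of Lemma~\ref{lem:torsion}. A line meeting $B$ is not a component of $\Gamma$, so it contains fewer than $n^{1-c_1}$ points of $A$. Also $\Gamma$ has at most three singular points. Hence there are $O(n^{3-c_1})$ bad triples, and they contribute $O(n^{4-c_1})$ to \eqref{eq:holder}.

It follows that some triple $(b_1,b_2,b_3)$ that is not bad lies in $N(b)^3$ for $\gtrsim n$ points $b\in B$. By Lemma~\ref{lem:torsion}, these points lie on a curve of degree $O(1)$. One of its components contains $n^{1-O(c)}$ points of $B$. If $c$ is small enough, this component is $n^{c_1}$-heavy. It is not contained in $\Gamma$, which contradicts Lemma~\ref{lem:intermediate}. Theorem~\ref{thm:main} follows. \qed

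\appendix
\section{Proof of the bound on rich curves}\label{app}

We prove Lemma~\ref{lem:curves}. Let $\gamma\in\mathcal F$ come from the fibre $\mathcal I_w$. Then one of the polynomials $F$ defining $\mathcal I$ is such that $F(\cdot,w)$ vanishes on $\gamma$ but not on all of $\C^2$. Otherwise a general point of $\gamma$ and a general point of the plane would satisfy the same equations, and $\mathcal I_w$ would be dense. There are at most $K$ such polynomials, so we may restrict to the curves associated with a single $F$. They have degree at most $K$.

\medskip\noindent\textbf{Step 1.}
\emph{For a finite set $S\subset\C^2$, at most $(K|S|)^{O(1)}$ of the curves contain more than $K^2$ points of $S$.}

Let $\gamma$ be such a curve, with parameter $w$. Start with $W=\C^s$. As long as some $p\in S\cap\gamma$ has $F(p,\cdot)$ not identically zero on $W$, replace $W$ by a component of $W\cap\{F(p,\cdot)=0\}$ containing $w$. The dimension drops each time, so the process ends within $s$ steps. By B\'ezout's theorem there are $(K|S|)^{O(1)}$ possibilities for the final $W$.

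For every $w'\in W$, the polynomial $F(\cdot,w')$ vanishes at more than $K^2$ points of $\gamma$, and hence on $\gamma$. The common zero set of these polynomials depends only on $W$, and it lies in the curve $F(\cdot,w)=0$. So it contains at most $K$ irreducible curves. This proves the claim.

\medskip\noindent\textbf{Step 2.}
\emph{For $1\le\sigma\le n$, there is a partition of $P$ into cells of at most $\sigma$ points such that each curve meets $O(K^5n/\sigma)$ products of two cells.}

Put $r=Kn/\sigma$. By polynomial partitioning \cite[Theorem 4.1]{GK}, there is a square-free real polynomial $f$ on $\C=\R^2$, of degree $O(\sqrt r)$, such that each component of $\{f\ne0\}$ contains at most $\sigma$ points of $P$. The set $\{f=0,\nabla f=0\}$ is finite, and the rest of $\{f=0\}$ is a one-dimensional manifold. Delete from this manifold $O(r)$ \emph{cut points}, not in $P$, so that each remaining component has at most $\sigma$ points of $P$. The cells are the intersections of $P$ with these components, with the components of $\{f\ne0\}$, and with the individual singular points.

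In coordinates $(u,u')$, a curve $\gamma$ is a real variety of dimension two in $\R^4$, defined by equations of degree at most $K$. By the theorem of Barone and Basu \cite{BB}, a bounded number of polynomials of degree at most $d$ cut such a variety into $O(K^2\max(K,d)^2)$ connected pieces of constant signs. We apply this to
\[
f(u),\qquad |\nabla f(u)|^2,\qquad f(u'),\qquad |\nabla f(u')|^2,
\]
and get $O(K^4r)$ pieces.

Now remove the $O(Kr)$ points of $\gamma$ at which $u$ or $u'$ is a cut point. Near such a point, the piece containing it lies in the preimage of a smooth arc under a projection of degree at most $K$. So each removal creates at most $2K$ new pieces. Each of the resulting $O(K^4r)$ pieces meets at most one product of cells. This proves the claim.

\medskip\noindent\textbf{Step 3.}
Take $\sigma$ to be a large constant times $K^8$, so that each curve meets at most $n/(2K^3)$ products. Suppose $\gamma$ contains at least $n/K$ points of $P\times P$. The products containing at most $K^2$ of these points account for at most half of them. Hence at least $n/(2K\sigma^2)\gtrsim n$ products contain more than $K^2$ points of $\gamma$.

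There are at most $K^2n^2$ products. By Step 1, each of them is counted in this way for $\lesssim1$ curves. So there are $\lesssim n$ such curves $\gamma$. \qed

\end{document}
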